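\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Graphs in surfaces and complete walks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a simple graph is cellularly embedded in the closed oriented
surface of genus $g\ge 1$ and that one of its leftward walks uses every edge.
Connery-Grigg, Lalonde and Payette proved that its average valence is at most
$1+\sqrt{6g+1}$, that this bound is attained for infinitely many $g$, and that
it is asymptotically optimal. We give a short elementary proof of the whole
theorem. Both optimality statements are read off from one family of graphs: the
successive stages of a construction of Grannell, Griggs and
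\v{S}ir\'a\v{n}, applied to equilateral triangles in a finite ring. No Skolem
sequences, connected sums or estimates on primes are needed, and the error term
improves from $O(g^{9/20})$ to $O(g^{1/4})$. If one also quotes Kirkman's
theorem, the bound is approached to within $4$ in every genus $g\ge1$.

\bigskip
\noindent\textsc{Résumé.} Connery-Grigg, Lalonde et Payette ont majoré par
$1+\sqrt{6g+1}$ la valence moyenne d'un graphe simple, cellulaire en genre
$g\ge1$ et muni d'une marche à gauche complète, et ils ont établi l'optimalité
de cette borne. Nous en donnons une preuve courte et élémentaire. Les cas
d'égalité et l'optimalité asymptotique proviennent d'une même famille de
graphes, formée des étapes successives d'une construction de Grannell, Griggs
et \v{S}ir\'a\v{n}.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A traveller who turns left at every vertex of a graph drawn in an oriented
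surface goes around one face. The walk is \emph{complete} if it uses every
edge. In this article we give a short proof of the main theorem of
Connery-Grigg, Lalonde and Payette \cite{CLP}, which determines how dense a
graph with such a walk can be. In the terminology recalled below, it reads as
follows.\medskip

\noindent\textbf{Theorem.} \emph{Let $G$ be an ordinary graph with $S$ vertices
and $A$ edges, cellularly embedded in the closed oriented surface $\Sigma_g$ of
genus $g\ge1$. If $G$ has a complete leftward walk, then its average valence
$V=2A/S$ is at most $1+\sqrt{6g+1}$. Equality occurs for infinitely many $g$,
including $g=(S-1)(S-3)/6$ for every prime $S\equiv7 \bmod 12$. Moreover, there
are such graphs $G_g\subset\Sigma_g$ for all large $g$ with
$V(G_g)=\sqrt{6g}+o(\sqrt g)$.}\footnote{The hypothesis $g\ge1$ appears in the
detailed statement \cite[Theorem 1.10]{CLP}. It is necessary: two triangles with
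a common vertex, drawn side by side in the sphere, have $V=12/5>2$.}\medskip

\noindent The inequality comes from Euler's formula. For the examples, we split
the edges of a complete graph into triangles. Those through one vertex form a
planar bouquet with a complete walk. Each further triangle can be inserted so
that the walk stays complete and the genus rises by exactly one, as Grannell,
Griggs and \v{S}ir\'a\v{n} discovered \cite{GGS}. Inserting all the triangles
gives equality. Our main observation is that stopping after $g$ insertions gives
$G_g$, so that the asymptotic statement needs no construction of its own.

The question comes from dynamics. A complete walk in a cellular graph meets every
non-contractible loop, and it serves in \cite{CLP} as a model of a
\emph{topologically ergodic} Hamiltonian orbit.

\subsection{Preliminary notions}

Graphs are finite and connected, with at least one edge. A graph is
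\emph{ordinary} if it has neither loops nor multiple edges. A
\emph{polarization} assigns to each vertex a cyclic order of the oriented edges
leaving it. Sending an oriented edge to the successor of its reverse defines a
permutation $\tau$ of the oriented edges. The cycles of $\tau$ are the
\emph{leftward walks}, or simply \emph{walks}, and $F$ denotes their number. A
walk is \emph{complete} if it contains at least one orientation of every edge.
In an ordinary graph, a polarization is a cyclic order of the neighbours of each
vertex, and
\[ \tau(u,a)=(a,v) \quad\text{when $v$ follows $u$ in the order at $a$.} \]

An embedding in an oriented surface induces a polarization. It is
\emph{cellular} if all its faces are open discs. The only topology we need is
the following standard dictionary; see \cite{Y} or \cite[\S3.2]{MT}.

\begin{thm}\label{thm-dictionary}
The walks of a graph cellularly embedded in $\Sigma_g$ are the boundaries of its
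faces, so that $S-A+F=2-2g$. Conversely, a polarization with $S-A+F=2-2g$ is
induced by a cellular embedding in $\Sigma_g$, obtained by attaching a disc along
each walk.
\end{thm}

\subsection{Main results}

For $g\ge1$, put $b=b(g):=1+\sqrt{6g+1}$. Then $b>3$, and
\[ \tag{$\spadesuit$} 6g=b(b-2), \qquad 6g-3=(b+1)(b-3). \]
As in \cite{CLP}, the upper bound extends to graphs that are not ordinary. Form
$G_r$ from $G$ by deleting the loops and keeping one edge from each class of
parallel edges. If $G_r$ has $A_r$ edges, the \emph{reduced valence} of $G$ is
$V_r:=2A_r/S$. It equals $V$ when $G$ is ordinary.

\begin{thm}\label{thm-bound}
If $G$ is cellularly embedded in $\Sigma_g$, $g\ge1$, and has a complete walk,
then $V_r\le b(g)$. Equality forces $S=b(g)+1$.
\end{thm}

\begin{thm}\label{thm-sharp}
Let $S>1$ be a prime congruent to $1$ modulo $6$, or an odd square, and let
$g=(S-1)(S-3)/6$. Then the complete graph $K_S$ embeds cellularly in $\Sigma_g$
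with a complete walk, and $V(K_S)=b(g)$.
\end{thm}

\begin{thm}\label{thm-asymptotic}
For every $g\ge1$ there is an ordinary graph $G_g$, cellularly embedded in
$\Sigma_g$ with a complete walk, such that $V(G_g)=\sqrt{6g}+O(g^{1/4})$.
\end{thm}

These three statements contain the Theorem. We prove them using no outside result
beyond Theorem~\ref{thm-dictionary}. The same argument gives more if we quote
Kirkman's theorem \cite{K}: \emph{the edges of $K_S$ can be partitioned into
triangles whenever $S\equiv1$ or $3 \bmod 6$.}

\begin{cor}\label{cor-kirkman}
The graphs $G_g$ can be chosen with $V(G_g)>b(g)-4$ for every $g\ge1$. The bound
$b(g)$ is attained if and only if it is an integer.
\end{cor}

\noindent The second assertion confirms \cite[Conjecture 1.13]{CLP}.

\subsection{A related problem}

When $b(g)$ is not an integer, we do not determine the largest valence exactly.
A finer upper bound, and the exact values for $g\le5$, are given in
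\cite[\S5]{CLP}. Our construction produces only graphs with an odd number of
vertices, whereas the optimal examples found there in genera $2$ and $5$ have $6$
and $8$ vertices.

\subsection{Relation to the literature}

In \cite[\S6]{CLP}, equality is proved by labelling the sides of a polygon with
the sequences of Skolem and O'Keefe, checking that three sums are prime to $S$,
and following the identifications of the corners. The asymptotic statement has a
separate proof \cite[\S7]{CLP}, the only earlier one that we know. It combines a
theorem of Baker, Harman and Pintz on primes in short intervals with iterated
connected sums and two inductive estimates.

The closest work to ours is that of Grannell, Griggs and \v{S}ir\'a\v{n}
\cite{GGS}. They proved that any partition of the edges of $K_S$ into triangles,
that is, any Steiner triple system, has an orientable embedding with the
triangles as faces and just one other face. The bouquet and the insertion step
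used below are theirs, including the formula for the new walk. They perform the
insertion with a handle; see also the account by Lutz and M{\o}ller
\cite[Algorithm 2.20]{LM}. Together with Kirkman's theorem, their result already
supplies the embeddings conjectured in \cite{CLP}, although we have not seen this
connection recorded. It has been strengthened in \cite{GMS,EE2}. Embeddings with
a complete walk are called \emph{edge-outer} in \cite{EE1}.

The use of a cube root of unity to build triple systems of prime order goes back
to Netto \cite{N}, and constructions of this kind over rings are well known
\cite{Fu}. The count in \S\ref{sub-total} is that of \cite[\S4]{CLP}.

We therefore claim no novelty for these ingredients, nor for the equality case
taken alone. The simplification concerns the theorem as a whole. The theorem of
\cite{GGS} gives only the genera $(S-1)(S-3)/6$, and substituting it into
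\cite{CLP} would leave the other genera to be reached by connected sums. Here
they are reached along the way, and one identity gives both optimality
statements. A single rule supplies the triple systems for the primes and for the
odd squares, and the squares are close enough together to make the distribution
of primes irrelevant. Finally, one inequality in \S\ref{sub-reduced} replaces the
reduction procedure of \cite[Lemma 5.1]{CLP}.

\subsection{Structure of the article}

Section~\ref{sec-operation} describes the insertion of a triangle.
Section~\ref{sec-inequalities} proves Theorem~\ref{thm-bound}.
Section~\ref{sec-sharp} constructs the graphs and proves
Theorem~\ref{thm-sharp}. Section~\ref{sec-asymptotic} deduces
Theorem~\ref{thm-asymptotic} and Corollary~\ref{cor-kirkman}.

\section{An operation on polarized graphs}\label{sec-operation}

\begin{lem}[Insertion of a triangle, after \cite{GGS}]\label{lem-insertion}
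Let $G$ be an ordinary polarized graph with a complete walk. Form $G'$ by adding
a triangle on three distinct, pairwise non-adjacent vertices of $G$. Then $G'$
has a polarization with a complete walk and with $F(G')=F(G)+1$.
\end{lem}

\begin{proof}
The complete walk visits every vertex. Mark one visit to each of the three
vertices, and name them $x,y,z$ in the order of these visits. The walk is then a
concatenation $XYZ$, where $X$ runs from $x$ to $y$, $Y$ from $y$ to $z$, and $Z$
from $z$ to $x$.

Let $(u,x)$ be the last edge of $Z$ and $(x,v)$ the first edge of $X$, so that
$v$ follows $u$ in the cyclic order at $x$. Insert the new neighbours there, to
get $\ldots,u,y,z,v,\ldots$\,. In the same way, insert $z,x$ at the marked visit
to $y$, and $x,y$ at the marked visit to $z$. The transitions $Z\to X$, $X\to Y$
and $Y\to Z$ of $\tau$ are replaced by
\[
\begin{array}{llll}
\text{at $x$:}\quad & Z\to(x,y),\quad & (z,x)\to X,\quad & (y,x)\to(x,z),\\
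\text{at $y$:}      & X\to(y,z),      & (x,y)\to Y,      & (z,y)\to(y,x),\\
\text{at $z$:}      & Y\to(z,x),      & (y,z)\to Z,      & (x,z)\to(z,y),
\end{array}
\]
and no other transition changes. Hence $XYZ$ is replaced by the two walks
\[ X\,(y,z)\,Z\,(x,y)\,Y\,(z,x) \qquad\text{and}\qquad (y,x)\,(x,z)\,(z,y), \]
and the other walks are untouched. The first of the two is complete in $G'$.
\end{proof}

\section{Structural inequalities}\label{sec-inequalities}

Let $G$ be as in Theorem~\ref{thm-bound}. Fix a complete walk and let $f=F-1$ be
the number of other walks. Euler's formula reads
\[ A-f=S-1+2g. \]
The complete walk takes at least one of the two orientations of each edge, so the
other $f$ walks, taken together, use each edge at most once.

\subsection{Total valence}\label{sub-total}

Suppose that $G$ is ordinary. A closed walk with no repeated edge then has length
at least $3$. Thus $f\le A/3$, which gives $2A/3\le S-1+2g$. By ($\spadesuit$),
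this says that
\[ \tag{$\diamondsuit$} V\le 3+\frac{6g-3}{S}=3+\frac{(b+1)(b-3)}{S}. \]
If $S>b+1$, it follows that $V<b$. If $S\le b+1$, then $V\le S-1\le b$, and $V=b$
requires $S=b+1$.

\subsection{Reduced valence}\label{sub-reduced}

In general, at most $A-A_r$ of the $f$ walks use an edge outside $G_r$, and at
most $A_r/3$ of them stay in the ordinary graph $G_r$. Hence
\[ 2A_r/3\le A-f=S-1+2g. \]
So $V_r$ satisfies ($\diamondsuit$). As $V_r\le S-1$, we conclude as before. This
proves Theorem~\ref{thm-bound}. \qed

\section{Theorem \ref{thm-sharp}}\label{sec-sharp}

\subsection{Analysis}

Equality holds in ($\diamondsuit$) exactly when the $f$ other walks are triangles
that partition the edges. We therefore need many edge-disjoint triangles on few
vertices.

\begin{lem}\label{lem-triangles}
If $S>1$ is a prime congruent to $1$ modulo $6$, or an odd square, then the edges
of $K_S$ can be partitioned into triangles.
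\end{lem}

\begin{proof}
There is a commutative ring $R$ with $S$ elements containing a solution $\omega$
of $1+\omega+\omega^2=0$. For $S$ prime, take $\Z/S\Z$ and an element of
multiplicative order $3$. For $S=m^2$, take
$(\Z/m\Z)[\omega]/(1+\omega+\omega^2)$. Note that $\omega^3=1$.

If $\omega^id=-d$, then applying this relation three times gives $d=-d$, so $d=0$
because $S$ is odd. The orbits of multiplication by $\omega$ on
$R\setminus\{0\}$ thus come in pairs of distinct opposite orbits. Choose one
orbit from each pair, and let $D$ be their union.

Every edge of the complete graph on $R$ is $\{x,x+d\}$ for a unique
$(x,d)\in R\times D$. So $(x,d)\mapsto(x+d,\omega d)$ is a permutation of the
edges. Its cycles are triangles, since the three successive steps
$d,\omega d,\omega^2d$ are nonzero and have sum zero, and $\omega^3d=d$.
\end{proof}

\subsection{Synthesis}

All our examples come from the next proposition.

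\begin{prop}\label{prop-construction}
Let $g\ge1$ and $S\ge b+1$, where $b=b(g)$, and suppose that the edges of $K_S$
are partitioned into triangles. Then some spanning subgraph $G$ of $K_S$ embeds
cellularly in $\Sigma_g$ with a complete walk and satisfies
\[ \tag{$\heartsuit$} 0\le b-V(G)=\frac{b-3}{S}\,(S-1-b)\le S-1-b. \]
\end{prop}

\begin{proof}
\textbf{Step 1: the bouquet.} Fix a vertex $o$. The triangles through $o$ pair
off the other vertices. Call them $op_iq_i$, for $1\le i\le r:=(S-1)/2$. Polarize
their union by taking the order $p_1,q_1,\ldots,p_r,q_r$ at $o$; the other
vertices have valence $2$, so there is no choice to make. There are $r+1$ walks:
the $r$ triangles $o,q_i,p_i,o$, and the complete walk
\[ o,p_1,q_1,o,p_2,q_2,\ldots,o,p_r,q_r,o. \]

\textbf{Step 2: $g$ insertions.} By ($\spadesuit$), the number of unused
triangles is
\[ \frac{S(S-1)}{6}-r=\frac{(S-1)(S-3)}{6}\ge\frac{b(b-2)}{6}=g. \]
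Insert any $g$ of them, one after another. Lemma~\ref{lem-insertion} applies each
time, because the bouquet already contains every vertex and the triangles share
no edge. We obtain an ordinary polarized graph $G$ with a complete walk, and with
$A=3(r+g)$ and $F=r+1+g$.

\textbf{Step 3: the count.} We have $S-A+F=2-2g$, so
Theorem~\ref{thm-dictionary} embeds $G$ cellularly in $\Sigma_g$. Its valence is
\[ V(G)=\frac{6(r+g)}{S}=3+\frac{6g-3}{S}=3+\frac{(b+1)(b-3)}{S}. \]
This gives ($\heartsuit$), since $0<b-3<S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
Here $S\ge7$ and $S\equiv1$ or $3\bmod 6$, so $g$ is a positive integer. Also
$6g+1=(S-2)^2$, so $S=b+1$. Lemma~\ref{lem-triangles} and
Proposition~\ref{prop-construction} give a graph with $V(G)=b=S-1$, which is
necessarily $K_S$.
\end{proof}

For example, $R=\Z/7\Z$, $\omega=2$ and $D=\{1,2,4\}$ give the triangles
$\{x,x+1,x+3\}$. The table shows the complete walk at each stage as a cyclic word
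in the vertices. After an insertion, the three blocks list the vertices of $X$,
$Z$ and $Y$. The last line is an Euler circuit of $K_7$.
\[
\begin{array}{c|c|l}
\text{genus} & \text{triangles added} & \text{complete walk}\\ \hline
0 & 013,\ 045,\ 026 & 013045026\\
1 & 124 & 1304\;\;2601\;\;4502\\
2 & 235 & 3042\;\;50213\;\;260145\\
3 & 346 & 304\;\;601453\;\;425021326\\
4 & 156 & 601\;\;534250213263046\;\;145
\end{array}
\]

\section{Theorem \ref{thm-asymptotic}}\label{sec-asymptotic}

Given $g\ge1$, let $m$ be the least positive odd integer with $m^2\ge b+1$. Then
$m\ge3$ and $(m-2)^2<b+1$, so $m=O(g^{1/4})$. Lemma~\ref{lem-triangles} and
Proposition~\ref{prop-construction}, with $S=m^2$, give a graph $G_g$ such that
\[ 0\le b-V(G_g)<m^2-(m-2)^2<4m. \]
Since $b=\sqrt{6g}+O(1)$, this proves Theorem~\ref{thm-asymptotic}, and with it
the Theorem of the introduction. \qed

\begin{proof}[Proof of Corollary~\ref{cor-kirkman}]
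Take instead the least integer $S\ge b+1$ with $S\equiv1$ or $3\bmod 6$.
Kirkman's theorem allows us to apply Proposition~\ref{prop-construction}, and
$b-V(G)\le S-1-b<4$. If $b$ is an integer, then $(b-1)^2=6g+1$ gives
$b-1\equiv\pm1\bmod 6$, so $S=b+1$ and $V(G)=b$. Conversely, if the bound is
attained, then $b$ is an integer by Theorem~\ref{thm-bound}.
\end{proof}

\end{document}
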